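\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{esint}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\Sm}{\mathcal S}
\newcommand{\opH}{\mathsf H}
\newcommand{\opL}{\mathsf L}
\newcommand{\cond}[2]{\ensuremath{(\mathrm{#1}_{#2})}}

\numberwithin{equation}{section}

\title[Composition operators on critical spaces]{Boundedness of composition operators on critical Besov and Triebel--Lizorkin spaces of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 47B33, 46E35; Secondary 30C65, 42B35}
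\keywords{Composition operators, critical spaces, Besov spaces, Sobolev spaces, quasiconformal maps, Carleson embeddings}

\begin{document}

\begin{abstract}
We characterize the homeomorphisms $\varphi$ of $\R^n$, $n\ge1$, for which $f\mapsto f\circ\varphi$ is bounded on the homogeneous or inhomogeneous Besov and Triebel--Lizorkin spaces of critical smoothness $s=n/p$, for every $s>0$. Boundedness is equivalent to quasisymmetry, in a stronger form when $q\ne p$, together with a single Carleson embedding of first order. The embedding is automatic for $s<1$. We reduce it to a Caccioppoli inequality for $\varphi$ on $B^{n/p}_{p,p}$ with $p\le1$, and to a testing condition on the conformally invariant Hilbert space $\dot H^{n/2}$. On the line, the Bessel potential space $\dot H^{1/p}_p$ with $p\ne2$ is preserved exactly when $|\varphi'|$ is an $A_\infty$ weight. For $s>1$ the admissible maps need not be Lipschitz, and they do not form a group.
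\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

Let $\varphi$ be a homeomorphism of $\R^n$ onto itself, $n\ge1$. This paper determines when the composition operator
\[
C_\varphi:f\mapsto f\circ\varphi
\]
is bounded on the Besov spaces $B^s_{p,q}$, the Triebel--Lizorkin spaces $F^s_{p,q}$ and their homogeneous versions in the critical case $s=n/p$, with no upper bound on $s$.

The known results of higher order concern Lipschitz maps and pointwise multipliers. Let $n=1$, $1<p<\infty$ and $s>1+1/p$. Ikeda, Ishikawa and Taniguchi \cite{IIT} proved that a map of bounded multiplicity acts on $B^s_{p,q}$ exactly when the preimages of unit intervals have bounded measure and $\varphi'$ is a pointwise multiplier of $B^{s-1}_{p,q}$. They list the critical case among the open ones. Sufficient conditions for bi-Lipschitz maps in higher dimensions are given in \cite{MS,Pra}.

When $s=n/p$ the homogeneous quasi-norms are dilation invariant, and Lipschitz continuity is in general no longer necessary. The classical examples are $\dot H^{1/2}(\R)$, which is preserved exactly by the quasisymmetric maps \cite{BA,NS}, and $\dot W^{1,n}$, $n\ge2$, which is preserved exactly by the quasiconformal maps \cite{VG}. We ask what takes the place of quasiconformality for $\dot W^{k,n/k}$, or for $\dot H^{n/2}$ with $n\ge3$. As far as we know, no characterization was available for any critical space with $s>1$.

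We first fix the notation. Throughout the paper,
\[
0<p,q<\infty,\qquad s=n/p,\qquad m=\lfloor s\rfloor+1,\qquad \psi=\varphi^{-1},
\]
and $A$ stands for $B$ or $F$. If $A=F$ we assume $1/q<1+1/p$, which holds whenever $q\ge\min\{1,p\}$. Recall that $F^s_{p,p}=B^s_{p,p}$, and that $F^s_{p,2}=H^s_p$ for $p>1$.

Let $\D$ be the set of half-open dyadic cubes. A cube $Q$ has side $\ell(Q)$ and center $z_Q$, and $\kappa Q$ is the closed concentric cube of side $\kappa\ell(Q)$. For scalar or vector valued $u$ we put
\[
\omega^i(u,Q):=\inf_{\deg P<i}\fint_{3Q}|u-P|\,dx,\qquad \omega:=\omega^m,
\]
where $P$ runs over polynomials. For a sequence $a=(a_Q)_{Q\in\D}$ let
\[
\|a\|_X:=
\begin{cases}
\Big(\sum_{j\in\mathbb Z}\big(\sum_{\ell(Q)=2^{-j}}|a_Q|^p\big)^{q/p}\Big)^{1/q}&\text{if }A=B,\\[2mm]
\Big\|\big(\sum_{Q}(|a_Q||Q|^{-1/p}\chi_Q)^q\big)^{1/q}\Big\|_{L^p}&\text{if }A=F.
\end{cases}
\]
Thus $X=\ell^p$ if $q=p$. We write $\|a_Q\|_{X(\mathcal F)}$ when only the cubes $Q\in\mathcal F$ are kept. We use the following quasi-norms on $\dot A^s_{p,q}$ and $A^s_{p,q}$:
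\[
|u|_A:=\|\omega(u,Q)\|_{X(\D)},\qquad \|u\|_A:=\|u\|_{L^p}+|u|_A .
\]
Boundedness of $C_\varphi$ means that the norm inequality holds for all real $f\in C_0^\infty$.\footnote{The operator then extends by density. On $A^s_{p,q}$ the extension is composition almost everywhere if $\psi$ maps null sets to null sets.}

The following is known for the critical spaces of order less than one.

\begin{thm}[\cite{Vod,BS,BP,KYZ,KKSS}]\label{thm:previous}
Let $0<s<1$ and $p=n/s$.
\begin{enumerate}[\rm (i)]
\item $C_\varphi$ is bounded on $\dot B^s_{p,p}$ if and only if $\varphi$ is quasisymmetric.
\item If $n\ge2$, then $C_\varphi$ is bounded on $\dot F^s_{p,q}$ if and only if $\varphi$ is quasiconformal.
\item If $n\ge2$, $q>1$ and $q\ne p$, then $C_\varphi$ is bounded on $\dot B^s_{p,q}$ if and only if $\varphi$ is bi-Lipschitz.
\end{enumerate}
\end{thm}

Our conditions carry a parameter $\rho$, which is $1$ for the inhomogeneous spaces and $\infty$ for the homogeneous ones. The first is quasisymmetry up to the scale $\rho$:
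\begin{equation}\tag{Q$_\rho$}
|\psi(y)-\psi(z)|\le H|\psi(y)-\psi(w)|\quad\text{whenever }|y-z|\le|y-w|\le\rho .
\end{equation}
The \emph{geometric condition} \cond{G}{\rho} depends on the space.
\begin{itemize}
\item If $q=p$, it is \cond{Q}{\rho}.
\item If $A=F$ and $q\ne p$, it is \cond{Q}{\rho} together with the $A_\infty$ condition: there are $C,\delta>0$ such that
\begin{equation}\label{eq:Ainfty}
\frac{|\psi(E)|}{|\psi(R)|}\le C\Big(\frac{|E|}{|R|}\Big)^\delta
\quad\text{for $R\in\D$, $\ell(R)\le\rho$, and Borel sets $E\subset R$}.
\end{equation}
\item If $A=B$ and $q\ne p$, it says that $\varphi$ is bi-Lipschitz.
\end{itemize}
For $n\ge2$, both \cond{Q}{1} and \cond{Q}{\infty} mean that $\varphi$ is quasiconformal, and \eqref{eq:Ainfty} then follows from Gehring's theorem \cite{Geh}.

Next, fix $\eta\in C_0^\infty(B(0,1))$ with $\int\eta P\,dz=P(0)$ whenever $\deg P\le m$. For $Q\in\D$ define
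\[
y_Q:=\varphi(z_Q),\qquad t_Q:=\diam\varphi(3Q),\qquad \xi_Q(f):=\int\nabla f(y_Q+t_Qz)\,\eta(z)\,dz .
\]
Thus $\xi_Q(f)\in\R^n$ is a mean gradient of $f$ near $\varphi(Q)$. Let $\Sm_\rho:=\{Q\in\D:t_Q\le\rho\}$. The \emph{embedding condition} is
\begin{equation}\tag{T$_\rho$}
\big\|\omega(\xi_Q(f)\cdot\varphi,Q)\big\|_{X(\Sm_\rho)}\le C
\begin{cases}\|f\|_A&(\rho=1),\\ |f|_A&(\rho=\infty),\end{cases}
\qquad f\in C_0^\infty .
\end{equation}
Finally, let $U(\varphi)$ be the supremum of $|\psi(R)|$ over the dyadic unit cubes $R$. Here is the main theorem.

\begin{thm}\label{thm:main1}
Let $n\ge1$ and $s=n/p>0$.
\begin{enumerate}[\rm (i)]
\item $C_\varphi$ is bounded on $\dot A^s_{p,q}$ if and only if \cond{G}{\infty} and \cond{T}{\infty} hold.
\item $C_\varphi$ is bounded on $A^s_{p,q}$ if and only if $U(\varphi)<\infty$ and \cond{G}{1} and \cond{T}{1} hold.
\end{enumerate}
\end{thm}

Condition \cond{T}{\rho} is the critical counterpart of the multiplier condition in \cite{IIT}. It involves only the gradient of $f$, however large $s$ is. Testing it on functions which are linear on a ball gives the Caccioppoli inequality
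\begin{equation}\tag{C$_\rho$}
\|\omega(\varphi,Q)\|_{X(\{Q\subset J\})}\le C\diam\varphi(3J),\qquad J\in\Sm_\rho .
\end{equation}
This says that the local $\dot A^s_{p,q}$ quasi-norm of $\varphi$ on a cube is controlled by the oscillation of $\varphi$. The two conditions are very close.

\begin{thm}\label{thm:main2}
Let $\rho\in\{1,\infty\}$ and assume \cond{G}{\rho}.
\begin{enumerate}[\rm (i)]
\item If $s<1$, then \cond{T}{\rho} holds.
\item \cond{T}{\rho} implies \cond{C}{\rho}. The converse is true if $p=q\le1$. It is also true if $A=F$, $p\le\min\{1,q\}$ and $s>1$.
\item If \cond{C}{\rho} holds, then \cond{T}{\rho} holds for every critical space with exponent $\tilde p>p$ whose geometric condition is satisfied.
\end{enumerate}
\end{thm}

In particular, let $n\ge2$, $q\ge1$ and let $\varphi$ be quasiconformal. The exponents $p$ for which $C_\varphi$ is bounded on $\dot F^{n/p}_{p,q}$ form a half-line. Its endpoint does not depend on $q$, and it is the infimum of the $p$ for which \cond{C}{\infty} holds.

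In one dimension the two theorems give the following explicit list. The inhomogeneous version is obtained by taking $\rho=1$ and adding $U(\varphi)<\infty$.

\begin{cor}\label{cor:line}
Let $n=1$. Then $C_\varphi$ is bounded
\begin{enumerate}[\rm (a)]
\item on $\dot B^{1/p}_{p,p}$, $p>1$, if and only if $\varphi$ is quasisymmetric;
\item on $\dot F^{1/p}_{p,q}$, $p>1$, $q\ne p$, if and only if $\varphi$ is locally absolutely continuous and $|\varphi'|\in A_\infty$;
\item on $\dot B^{1/p}_{p,q}$, $p>1$, $q\ne p$, if and only if $\varphi$ is bi-Lipschitz;
\item on $\dot B^{1/p}_{p,p}$, $p\le1$, if and only if $\varphi$ is quasisymmetric and
\[
\sum_{Q\subset J}\omega(\varphi,Q)^p\le C|\varphi(J)|^p\quad\text{for all dyadic intervals $J$.}
\]
\end{enumerate}
\end{cor}

Part (a) is known. By (b), the spaces $\dot H^{1/p}_p$ with $p\ne2$ behave like $\mathrm{BMO}$ in Jones' theorem \cite{Jon}, and not like $\dot H^{1/2}$. The point of (b) is necessity, since sufficiency is in the spirit of \cite{KYZ}.

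For $\dot H^{n/2}=\dot B^{n/2}_{2,2}$ we obtain a criterion in terms of $\varphi$ alone in every dimension. The map $e\mapsto\omega(e\cdot\varphi,Q)$ is a seminorm on $\R^n$. By John's ellipsoid theorem we can fix positive semidefinite matrices $W_Q$ with
\[
\omega(e\cdot\varphi,Q)^2\le\langle W_Qe,e\rangle\le n\,\omega(e\cdot\varphi,Q)^2,\qquad e\in\R^n .
\]
For a half-open cube $S$ with sides parallel to the axes, and $e\in\R^n$, put
\begin{gather*}
\mathcal B(S):=\{Q\in\D:y_Q\in S,\ t_Q\le\ell(S)\},\qquad W(S):=\sum_{Q\in\mathcal B(S)}W_Q,\\
V_{S,e}(z):=\sum_{Q\in\mathcal B(S)}t_Q^{-n}\,\eta\Big(\frac{z-y_Q}{t_Q}\Big)W_Qe .
\end{gather*}

\begin{thm}\label{thm:main3}
$C_\varphi$ is bounded on $\dot H^{n/2}(\R^n)$ if and only if $\varphi$ is quasisymmetric and there is $C>0$ such that, for all $S$ and $e$,
\begin{equation}\label{eq:test}
\tr W(S)\le C\ell(S)^2,\qquad
\int_{\R^n}\frac{|\zeta\cdot\widehat{V_{S,e}}(\zeta)|^2}{|\zeta|^n}\,d\zeta\le C\langle W(S)e,e\rangle .
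\end{equation}
\end{thm}

The first inequality ensures that $V_{S,e}\in L^1$. The next result shows how the case $s>1$ differs both from Theorem \ref{thm:previous} and from the multiplier theory.

\begin{prop}\label{prop:examples}
Let $q=p<n$. The following hold on $B^{n/p}_{p,p}$ and on $\dot B^{n/p}_{p,p}$.
\begin{enumerate}[\rm (i)]
\item There is $\varphi$, independent of $p$ and not locally Lipschitz, such that $C_\varphi$ and $C_{\varphi^{-1}}$ are bounded.
\item There is $\varphi$ such that $C_\varphi$ is bounded and $C_{\varphi^{-1}}$ is not.
\item If $p>1$, there is a bi-Lipschitz $\varphi$ satisfying \cond{C}{\infty} such that $C_\varphi$ is unbounded.
\end{enumerate}
\end{prop}

We comment on the proofs and on the ideas borrowed from earlier work. As in \cite{BP,BSS}, we let $\varphi$ act on cubes rather than on points. We show that \cond{G}{1} is equivalent to the boundedness of this action on $X$ (Proposition \ref{prop:transfer}). The capacity argument for quasisymmetry and the comparison of $\ell^p$ with $\ell^q$ for Besov spaces are adapted from \cite{Vod,HK,KKSS}.

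The main new step is a linearization of $f\circ\varphi$ at the variable scale $t_Q$ (Proposition \ref{prop:linear}). It resembles Bony's paralinearization \cite{Bony}, but $\varphi$ need not be Lipschitz. Under \cond{C}{1}, every term of the chain rule containing a derivative of $f$ of order at least two gains a power of the scale, so only the first order term matters.

Theorem \ref{thm:main3} is a testing theorem in the tradition of \cite{KS,NTV}, and it relies on the matrix Carleson embedding theorem of Culiuc and Treil \cite{CT}. The examples for Proposition \ref{prop:examples} (ii) depend on the dimension of a singular set. A dependence of this kind was found for the spaces $Q_\alpha$ in \cite{KXZZ}; see also \cite{LX}.

\begin{rem}
Outside the cases of Theorem \ref{thm:main2} {\rm (i)}, {\rm (ii)} and Theorem \ref{thm:main3}, we do not reduce \cond{T}{\rho} to an equivalent testing condition. There \cond{C}{\rho} decides boundedness only up to the endpoint value of $p$. Non-injective maps and $q=\infty$ are not treated.
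\end{rem}

\section{Preliminaries}\label{sec:2}

We write $a\lesssim b$ for $a\le Cb$, and $a\sim b$ for $a\lesssim b\lesssim a$. The constants depend only on $n,p,q,\eta$ and the constants in the hypotheses. The constant of a bi-Lipschitz map is the product of the Lipschitz constants of $\varphi$ and $\psi$. The letter $\kappa\ge3$ denotes such a constant and may grow from line to line.

Let $\D_+:=\{R\in\D:\ell(R)\le1\}$. Cubes in $\Sm_1$ are called \emph{small}; their dyadic subcubes are small too. The letters $Q,J$ usually denote cubes in the source of $\varphi$, and $R,I,M,S$ cubes in its target. Both parts of Theorem \ref{thm:main1} will follow from a study of the estimate
\begin{equation}\tag{E}\label{E}
|f\circ\varphi|_A\le C\|f\|_A,\qquad f\in C_0^\infty .
\end{equation}

\subsection{Besov and Triebel--Lizorkin spaces}\label{sub:2.1}

An \emph{atom of size $c$ at $R\in\D_+$} is a $C^m$ function $g$ with $\supp g\subset\kappa R$ and $|\partial^\gamma g|\le c\,\ell(R)^{-|\gamma|}$ for $|\gamma|\le m$. Sequences on $\D_+$ are extended by zero. For a sequence $c$ put
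\[
(\opH c)_Q:=\sum_{Q'\subset\kappa Q}|c_{Q'}|\frac{|Q'|}{|Q|},\qquad
(\opL_kc)_Q:=\sum_{Q'\supset Q}|c_{Q'}|\Big(\frac{\ell(Q)}{\ell(Q')}\Big)^k .
\]
We need the following standard facts.

\begin{prop}\label{prop:known}
\begin{enumerate}[\rm (i)]
\item For continuous $u$ with compact support, $|u|_A$ and $\|u\|_A$ are equivalent to the usual quasi-norms of $\dot A^s_{p,q}$ and $A^s_{p,q}$. Hence, by the Sobolev embedding, $\sum_Q\omega^1(u,Q)^r\lesssim|u|_A^r$ if $r>\max\{n,p,q\}$.
\item Every $f\in C_0^\infty$ is a uniformly convergent sum of atoms $f_R$, $R\in\D_+$, whose sizes $c_R$ satisfy $\|c\|_X\lesssim\|f\|_A$. Conversely, a finite sum $f$ of atoms satisfies $\|f\|_A\lesssim\|c\|_X$.
\item $\opH$ is bounded on $X$, and so is $\opL_k$ for $k>s$.
\item If $Q_i\in\D$, $E_i\subset3Q_i$, $|E_i|\gtrsim|Q_i|$ and $a_i\ge0$, then
\[
\Big\|\Big(\sum_i(a_i\chi_{E_i})^q\Big)^{1/q}\Big\|_{L^p}\sim\Big\|\Big(\sum_i(a_i\chi_{Q_i})^q\Big)^{1/q}\Big\|_{L^p}.
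\]
\end{enumerate}
\end{prop}

Part (i) is the characterization by oscillations \cite[Section 3.5]{Tri2}; the homogeneous form follows by dilation. Part (ii) combines the Daubechies wavelet expansion with the atomic decomposition \cite[Chapter 1]{Tri3}. Part (iii) is a case of the theorem on almost diagonal matrices \cite[Theorem 3.3]{FJ} if $A=F$, and it follows from H\"older's inequality in each generation if $A=B$. Part (iv) follows from the Fefferman--Stein maximal inequality. The restriction $1/q<1+1/p$ is used only through (i)--(iii).

\subsection{Quasisymmetric maps and dyadic cubes}\label{sub:2.2}

For $R\in\D_+$ let $d(R):=\diam\psi(R)$, and let $\tau(R)\in\D$ be the cube containing $\psi(z_R)$ with $2d(R)\le\ell(\tau(R))<4d(R)$. For small $Q$ let $Q^*\in\D_+$ be the cube containing $y_Q$ with $t_Q\le\ell(Q^*)<2t_Q$. Note that
\[
\psi(R)\subset3\tau(R),\qquad\varphi(3Q)\subset\overline B(y_Q,t_Q)\subset3Q^* .
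\]

\begin{lem}\label{lem:geom}
Assume \cond{Q}{1}. There is $\alpha\in(0,1]$ such that the following hold for $R\in\D_+$.
\begin{enumerate}[\rm (a)]
\item $\psi(\frac12R)$ contains a ball with center $\psi(z_R)$ and radius $\sim d(R)$, and $\diam\psi(\kappa R)\sim d(R)$. In particular $|\psi(R)|\sim|\psi(\kappa R)|\sim d(R)^n$.
\item If $R'\in\D_+$, $R'\subset\kappa R$ and $\lambda=\ell(R')/\ell(R)$, then $\lambda^{1/\alpha}\lesssim d(R')/d(R)\lesssim\lambda^\alpha$.
\item If $Q\in\D$, $\varphi(3Q)$ meets $\kappa R$ and $\ell(R)\le2t_Q$, then $d(R)\lesssim\ell(Q)$.
\item If $Q\subset J$ are small, then $\ell(Q)\sim d(Q^*)$ and $t_Q\lesssim(\ell(Q)/\ell(J))^\alpha t_J$.
\item The maps $R\mapsto\tau(R)$ and $Q\mapsto Q^*$ have bounded multiplicity.
\item There are boundedly many cubes $J$ with $t_J\le\ell(R)$ such that every small $Q$ with $Q^*\subset R$ lies in one of them.
\end{enumerate}
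\end{lem}

\begin{proof}
Let $L(y,r):=\max_{|z-y|\le r}|\psi(z)-\psi(y)|$. If $|y-y'|=1$, then \cond{Q}{1} gives $L(y',1)\le HL(y,1)$. Hence $L(y,\kappa)\lesssim L(y,1)$. If $|w-y|\ge1$, the segment $[\psi(y),\psi(w)]$ meets $\psi(\partial B(y,1))$, so $L(y,1)\le H|\psi(w)-\psi(y)|$. Thus the inequality in \cond{Q}{1} persists, with a larger $H$, up to any fixed scale. By \cite[Theorems 10.19 and 11.3, Proposition 10.8]{Hei}, $\psi$ is power quasisymmetric on $\kappa R$, and
\begin{equation}\label{eq:power}
\Big(\frac{|y-z|}{\ell(R)}\Big)^{1/\alpha}\lesssim\frac{|\psi(y)-\psi(z)|}{d(R)}\lesssim\Big(\frac{|y-z|}{\ell(R)}\Big)^{\alpha},\qquad y,z\in\kappa R .
\end{equation}
This gives (a) and (b). In (c), the connected set $\varphi(3Q)$ contains two points of $(\kappa+1)R$ at distance $\ell(R)/4$, and \eqref{eq:power} applies. The first part of (d) follows from (a) and (c). The second then follows from (b), since $Q^*\subset\kappa J^*$.

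If $\tau(R)=Q$, then $\psi(R)\subset3Q$ and $|\psi(R)|\sim|Q|$. So boundedly many of these $R$ are maximal, and by (b) each maximal one contains boundedly many others. If $Q^*=R$, then $Q$ meets $\psi(R)$ and $\ell(Q)\sim d(R)$. This proves (e).

For (f), take the maximal dyadic cubes $J$ which meet $\psi(R)$ and satisfy $t_J\le\ell(R)$. Then $\varphi(3J)\subset3R$, so $\ell(J)\lesssim d(R)$. By (c), applied to the parent of $J$, also $\ell(J)\gtrsim d(R)$. Hence there are boundedly many such $J$.
\end{proof}

\subsection{Some necessary conditions}\label{sub:2.3}

\begin{lem}\label{lem:necQ}
The estimate \eqref{E} implies \cond{Q}{1}.
\end{lem}

\begin{proof}
Let $|y-z|\le|y-w|\le1$, $w\ne y$. Suppose first that $\langle z-y,w-y\rangle\le0$. There is a smooth atom $f$ of size $\lesssim1$, at a cube of side $\sim|y-w|$, which equals $1$ on $[y,z]$ and vanishes on the ray $\Gamma=\{y+\lambda(w-y):\lambda\ge1\}$. Let $u=f\circ\varphi$ and fix $r>\max\{n,p,q\}$. By \eqref{E} and Proposition \ref{prop:known}, $\sum_Q\omega^1(u,Q)^r\lesssim1$.

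Put $x_0=\psi(y)$. Consider a power of two $a$ with
\begin{equation}\label{eq:annuli}
|\psi(w)-x_0|\le a<2a\le|\psi(z)-x_0| ,
\end{equation}
and the annulus $\mathcal A=\{a\le|x-x_0|\le2a\}$. The connected sets $\psi([y,z])$ and $\psi(\Gamma)$ meet every sphere about $x_0$ in $\mathcal A$, and $u$ equals $1$ on the first and $0$ on the second. Let $Q_0\ni x_0$ be the dyadic cube of side $4a$, and let $v$ be the mean of $u$ on $3Q_0$. On one of the two sets, say $E$, we have $|u-v|\ge1/2$.

For $x\in E\cap\mathcal A$ and $k\ge1$ let $Q_k\ni x$ be the dyadic cube of side $2^{1-k}a$. The cubes $3Q_k$, $k\ge0$, are nested and $u$ is continuous. Telescoping the means gives $\sum_{k\ge0}\omega^1(u,Q_k)\gtrsim1$. Therefore we can select $k$ with $\omega^1(u,Q_k)^r\gtrsim2^{-k}\sim\ell(Q_k)/a$. The triples of the selected cubes cover $E\cap\mathcal A$, so their sides add up to $\gtrsim a$. Hence the sum of $\omega^1(u,Q)^r$ over the selected cubes is $\gtrsim1$.

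A selected cube satisfies $|z_Q-x_0|+\ell(Q)\sim a$, so it is selected for boundedly many $a$. Thus boundedly many $a$ satisfy \eqref{eq:annuli}, that is, $|\psi(y)-\psi(z)|\lesssim|\psi(y)-\psi(w)|$.

If $\langle z-y,w-y\rangle>0$, apply this to the triples $(y,z,w')$ and $(y,w',w)$ with $w'=2y-w$.
\end{proof}

For a sequence $c$ on $\D_+$ define $(\tau c)_Q:=\sum_{\tau(R)=Q}|c_R|$.

\begin{lem}\label{lem:nectau}
The estimate \eqref{E} implies
\begin{equation}\label{eq:transfer}
\|\tau c\|_X\lesssim\|c\|_X\quad\text{for all sequences $c$ on $\D_+$.}
\end{equation}
\end{lem}

\begin{proof}
By Lemma \ref{lem:necQ}, Lemma \ref{lem:geom} is available. Let $\theta_R$ be a smooth atom of size $\lesssim1$ which is supported in $R$ and equals $1$ on $\frac12R$. The cube $3\tau(R)$ contains a ball of radius $\sim d(R)$ on which $\theta_R\circ\varphi=1$. It also contains the annulus $\{d(R)<|x-\psi(z_R)|<2d(R)\}$, on which $\theta_R\circ\varphi=0$. A polynomial of degree less than $m$ is bounded on $3\tau(R)$ by a constant times the mean of its modulus on this annulus. Hence $\omega(\theta_R\circ\varphi,\tau(R))\gtrsim1$.

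By monotone convergence we may assume that $c$ is finitely supported. Let $f=\sum\varepsilon_Rc_R\theta_R$ with independent random signs $\varepsilon_R$, so that $\|f\|_A\lesssim\|c\|_X$. Since $\omega(\cdot,Q)$ is a seminorm, changing the sign $\varepsilon_R$ shows that $\omega(f\circ\varphi,\tau(R))\gtrsim|c_R|$ with probability at least $1/2$. Let $r=\min\{p,q\}$. By Lemma \ref{lem:geom} (e), $\mathbb E\,\omega(f\circ\varphi,Q)^r\gtrsim(\tau c)_Q^r$. Minkowski's inequality now gives
\[
\|\tau c\|_X^r\lesssim\mathbb E\,|f\circ\varphi|_A^r\lesssim\|c\|_X^r .\qedhere
\]
\end{proof}

\begin{lem}\label{lem:necC}
Each of \eqref{E} and \cond{T}{1} implies \cond{C}{1}.
\end{lem}

\begin{proof}
Let $J$ be small and $1\le i\le n$. Choose a smooth atom $f$ of size $\lesssim1$ at $J^*$ which equals $(y-y_J)_i/t_J$ on $B(y_J,3t_J)$. For $Q\subset J$ we have $\overline B(y_Q,t_Q)\subset B(y_J,3t_J)$. Hence both $\omega(f\circ\varphi,Q)$ and $\omega(\xi_Q(f)\cdot\varphi,Q)$ are equal to $\omega(\varphi_i,Q)/t_J$. Sum over $i$.
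\end{proof}

\subsection{Characterization of the geometric condition}\label{sub:2.4}

\begin{prop}\label{prop:transfer}
Assume \cond{Q}{1}. Then \eqref{eq:transfer} is equivalent to \cond{G}{1}. If these hold, then
\begin{equation}\label{eq:star}
\|c_{Q^*}\|_{X(\Sm_1)}\lesssim\|c\|_X\quad\text{for all sequences $c$ on $\D_+$.}
\end{equation}
\end{prop}

\begin{proof}
By Lemma \ref{lem:geom} (d), $|c_{Q^*}|\lesssim(\opH\tau c)_Q$. So \eqref{eq:transfer} implies \eqref{eq:star}. If $q=p$, then \eqref{eq:transfer} follows from Lemma \ref{lem:geom} (e).

\smallskip
\noindent{\bf Case: $A=F$, $q\ne p$.}
Let $\nu(E):=|\psi(E)|$ and $w_R:=\nu(R)/|R|$. By Proposition \ref{prop:known} (iv),
\begin{equation}\label{eq:nu}
\|\tau c\|_X\sim\Big\|\Big(\sum_R\big(|c_R|\,\nu(R)^{-1/p}\chi_{E_R}\big)^q\Big)^{1/q}\Big\|_{L^p(\nu)}
\end{equation}
for any Borel sets $E_R\subset R$ with $\nu(E_R)\ge\nu(R)/2$.

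Suppose that \eqref{eq:Ainfty} holds with $\rho=1$. Then $d\nu=w\,dy$. By Chebyshev's inequality and \eqref{eq:Ainfty}, we can take $E_R=\{y\in R:w(y)\le C_1w_R\}$ with $C_1$ large. On $E_R$ we have $\nu(R)^{-1}\le C_1(w(y)|R|)^{-1}$. Inserting this in \eqref{eq:nu} gives \eqref{eq:transfer}.

Conversely, assume \eqref{eq:transfer} and fix $R_0\in\D_+$. By Lemma \ref{lem:geom} there is $\Lambda\ge2$ such that $w_R$ changes by a factor at most $\Lambda$ from a cube to its children. For $k\ge1$ let $\mathcal G_k^+$ be the family of maximal $R\subset R_0$ with $w_R>\Lambda^kw_{R_0}$, and $\mathcal G_k^-$ the family of maximal $R\subset R_0$ with $w_R<\Lambda^{-k}w_{R_0}$. Let $\Omega_k^\pm$ be their unions. The families are disjoint for different $k$, and $w_R\sim\Lambda^{\pm k}w_{R_0}$ on $\mathcal G_k^\pm$. Covering by dyadic cubes shows that
\begin{equation}\label{eq:outside}
\nu\le\Lambda^kw_{R_0}\,dy\ \text{ on }R_0\setminus\Omega_k^+,\qquad
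\nu\ge\Lambda^{-k}w_{R_0}\,dy\ \text{ on }R_0\setminus\Omega_k^- .
\end{equation}

If $q<p$, take $c_R=\nu(R)^{1/p}$ on $\mathcal G_1^+\cup\dots\cup\mathcal G_K^+$ and $c_R=0$ otherwise. By \eqref{eq:nu}, $\|\tau c\|_X^p\gtrsim K^{p/q}\nu(\Omega_K^+)$. In $\|c\|_X$ the terms $w_R^{1/p}$ grow geometrically along nested cubes, so $\|c\|_X^p\sim\sum_{k\le K}\nu(\Omega_k^+)\le K\nu(R_0)$. Therefore $\nu(\Omega_K^+)\le\nu(R_0)/2$ for some large $K$ independent of $R_0$.

If $q>p$, take $c_R=|R|^{1/p}$ on $\mathcal G_1^-\cup\dots\cup\mathcal G_K^-$. Now $\|c\|_X^p\le K^{p/q}|R_0|$, and geometric growth in \eqref{eq:nu} gives $\|\tau c\|_X^p\sim\sum_{k\le K}|\Omega_k^-|\ge K|\Omega_K^-|$. Therefore $|\Omega_K^-|\le|R_0|/2$ for some large $K$.

Put $\varepsilon=\Lambda^{-K}/4$. In the first case, \eqref{eq:outside} shows that $|E|\le\varepsilon|R_0|$ implies $\nu(E)\le\frac34\nu(R_0)$ for $E\subset R_0$. In the second, $\nu(E)\le\varepsilon\nu(R_0)$ implies $|E|\le\frac34|R_0|$, and we pass to complements. In both cases, for every $R\in\D_+$,
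\[
E\subset R,\quad|E|<\varepsilon|R|\quad\Longrightarrow\quad\nu(E)\le(1-\varepsilon)\nu(R).
\]
This yields \eqref{eq:Ainfty} as in \cite{CF}. Indeed, $|\Omega^+_{k+j}\cap R|\le\Lambda^{1-j}|R|$ for $R\in\mathcal G_k^+$. Hence $\nu(\Omega_k^+)/\nu(R_0)$ decays exponentially in $k$. It remains to optimize in $k$ the bound $\nu(E)\le\nu(\Omega_k^+)+\Lambda^kw_{R_0}|E|$.

\smallskip
\noindent{\bf Case: $A=B$, $q\ne p$.}
If $\varphi$ is bi-Lipschitz, then $\tau$ shifts generations by a constant up to a bounded error, and \eqref{eq:transfer} follows. Conversely, assume \eqref{eq:transfer}. We claim that for each $j\ge0$ all the numbers $d(R)$ with $\ell(R)=2^{-j}$ are comparable.

Let $q<p$. If $K$ such cubes have different values of $\ell(\tau(R))$, their indicator sequence gives $K^{1/q}\lesssim K^{1/p}$. So $\ell(\tau(R))$ takes boundedly many values. Since adjacent cubes have comparable $d(R)$, the claim follows.

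Let $q>p$, and let $R_k(y)\ni y$ be the dyadic cube of side $2^{-k}$. On a compact segment $\Sigma$ put
\[
\delta=\min_{y\in\Sigma}d(R_j(y)),\qquad k(y)=\min\{k\ge j:d(R_k(y))\le\delta\}.
\]
By Lemma \ref{lem:geom} (b), $d(R_{k(y)}(y))\sim\delta$, and $|k(y)-k(y')|\lesssim1$ for $y'$ near $y$. If $k(\cdot)$ takes $K$ values, the indicator sequence of $K$ corresponding cubes gives $K^{1/p}\lesssim K^{1/q}$. So it takes boundedly many values, one of which is $j$. As $\Sigma$ is connected, $k(y)-j\lesssim1$. Thus $d(R_j(y))\sim\delta$ on $\Sigma$, which proves the claim.

Write $d(R)\sim\delta_j$ for $\ell(R)=2^{-j}$. Summing $|\psi(R)|$ over a unit cube gives $2^{jn}\delta_j^n\sim\delta_0^n$. By \eqref{eq:power}, $|\psi(y)-\psi(z)|\sim\delta_0|y-z|$ for $|y-z|\le1$. So $\varphi$ and $\psi$ have uniform local, and hence global, Lipschitz bounds.
\end{proof}

\section{Proofs of main results}\label{sec:3}

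\subsection{Proof of Theorem \ref{thm:main1}}\label{sub:3.1}

The operator $\opL_k$ is unbounded on $X$ for $k\le s$. The first two lemmas show that it becomes bounded after multiplication by a suitable weight.

\begin{lem}\label{lem:principal}
Let $A=F$, $0<k<s$, and let $c\in X$ be a sequence on $\D_+$. Put $h=\sup_R|c_R||R|^{-1/p}\chi_R$. For $i\in\mathbb Z$ let $\mathcal M_i$ be the family of maximal cubes with $|c_R||R|^{-1/p}>2^i$. Then
\[
\sum_i\sum_{M\in\mathcal M_i}2^{ip}|M|\lesssim\|h\|_{L^p}^p\le\|c\|_X^p,\qquad
\frac{(\opL_kc)_I}{\ell(I)^k}\lesssim\sum_i\sum_{M\in\mathcal M_i,\ M\supset I}2^i\ell(M)^{s-k}.
\]
\end{lem}

\begin{proof}
The first assertion holds because the cubes of $\mathcal M_i$ partition $\{h>2^i\}$. The cubes $R\supset I$ with $2^i<|c_R||R|^{-1/p}\le2^{i+1}$ all lie in one $M\in\mathcal M_i$. Their contribution to $\sum_{R\supset I}|c_R|\ell(R)^{-k}$ is at most $2^{i+1}\sum_{I\subset R\subset M}\ell(R)^{s-k}\lesssim2^i\ell(M)^{s-k}$.
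\end{proof}

\begin{lem}\label{lem:embed}
Assume \cond{G}{1}. Let $0<\sigma<k\le s$, and let the numbers $\beta(Q)\ge0$ satisfy
\begin{equation}\label{eq:gain}
\sum_{Q\subset J}\beta(Q)^p\Big(\frac{t_Q}{t_J}\Big)^{\sigma p}\lesssim1\quad\text{for all small $J$.}
\end{equation}
Then $\|\beta(Q)(\opL_kc)_{Q^*}\|_{X(\Sm_1)}\lesssim\|c\|_X$ for all sequences $c$ on $\D_+$.
\end{lem}

\begin{proof}
Decreasing $k$ increases $\opL_kc$, so we may assume $\sigma<k<s$. For $I\in\D_+$ let $\beta_I:=\max\{\beta(Q):Q^*=I\}$, with $\max\emptyset=0$. By \eqref{eq:gain} and Lemma \ref{lem:geom} (f), $\beta_I\lesssim1$ and
\begin{equation}\label{eq:gain2}
\sum_{I\subset R,\ \ell(I)=2^{-j}\ell(R)}\beta_I^p\lesssim2^{j\sigma p},\qquad R\in\D_+,\ j\ge0 .
\end{equation}
By \eqref{eq:star}, it suffices to estimate $a_I:=\beta_I(\opL_kc)_I$ in $X$. If $A=B$, the part of $a$ coming from the $j$-th ancestor of $I$ has quasi-norm $\lesssim2^{-j(k-\sigma)}\|c\|_X$ by \eqref{eq:gain2}, and we sum over $j$.

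Let $A=F$ and $q_0=\min\{1,q\}$. For $M\in\D_+$ put
\[
G_{M,j}:=2^{j(s-k)}\sum_{I\subset M,\ \ell(I)=2^{-j}\ell(M)}\beta_I\chi_I,\qquad
G_M:=\Big(\sum_{j\ge0}G_{M,j}^{q_0}\Big)^{1/q_0}.
\]
For $r\ge p$, \eqref{eq:gain2} gives $\int G_{M,j}^r\lesssim2^{j((s-k)r-n+\sigma p)}|M|$. At $r=p$ the exponent equals $j(\sigma-k)p$. So we can fix $r>p$ for which these bounds decay geometrically in $j$, and then $\int G_M^r\lesssim|M|$.

With the notation of Lemma \ref{lem:principal}, let $G_i:=\sum_{M\in\mathcal M_i}G_M$. This is a disjointly supported sum which vanishes where $h\le2^i$. With $\varepsilon=1-p/r$, that lemma gives
\[
\Big(\sum_I(a_I|I|^{-1/p}\chi_I)^q\Big)^{1/q}\lesssim\Big(\sum_i(2^iG_i)^{q_0}\Big)^{1/q_0}\lesssim h^\varepsilon\sup_i2^{i(1-\varepsilon)}G_i .
\]
By H\"older's inequality,
\[
\|a\|_X^p\lesssim\|h\|_{L^p}^{\varepsilon p}\Big(\sum_i2^{ip}\int G_i^r\Big)^{1-\varepsilon}\lesssim\|h\|_{L^p}^p\le\|c\|_X^p .\qedhere
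\]
\end{proof}

The next two lemmas verify \eqref{eq:gain} for the higher order terms of the chain rule.

\begin{lem}\label{lem:marchaud}
Assume \cond{Q}{1} and \cond{C}{1}. If $1\le i\le m$ and $r>\max\{p,n/i\}$, then
\[
\sum_{Q\subset J}\omega^i(\varphi,Q)^r\lesssim t_J^r\quad\text{for all small $J$.}
\]
\end{lem}

\begin{proof}
Condition \cond{C}{1} implies
\begin{equation}\label{eq:level}
\sum_{Q\subset J,\ \ell(Q)=2^{-j}\ell(J)}\omega(\varphi,Q)^p\lesssim t_J^p,\qquad j\ge0 .
\end{equation}
For these $Q$ we have $\omega(\varphi,Q)\le t_Q\lesssim2^{-j\alpha}t_J$. This proves the case $i=m$.

For $i<m$, telescope the best approximating polynomials of degree less than $m$ along the dyadic cubes between $Q$ and $J$. A polynomial of degree less than $m$ which is bounded by $1$ on $3Q'$ is, on $3Q\subset3Q'$, within $C(\ell(Q)/\ell(Q'))^i$ of one of degree less than $i$. We obtain Marchaud's inequality
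\[
\omega^i(\varphi,Q)\lesssim\sum_{Q\subset Q'\subset J}\Big(\frac{\ell(Q)}{\ell(Q')}\Big)^i\omega(\varphi,Q')+\Big(\frac{\ell(Q)}{\ell(J)}\Big)^it_J .
\]
Choose $i'<i$ with $i'r>n$. At the cost of replacing $i$ by $i'$, we may raise this inequality to the power $r$ term by term. Since $\sum_{Q\subset Q'}(\ell(Q)/\ell(Q'))^{i'r}\lesssim1$, summing over $Q$ reduces the assertion to the case $i=m$.
\end{proof}

For small $Q$ put
\[
v_Q:=\frac{\varphi-y_Q}{t_Q},\qquad\beta_k(Q):=\max_{|\gamma|=k}\omega(v_Q^\gamma,Q).
\]

\begin{lem}\label{lem:powers}
Assume \cond{Q}{1} and \cond{C}{1}, and let $2\le k\le m-1$. Then $\beta_k$ satisfies \eqref{eq:gain} with some $\sigma<k$.
\end{lem}

\begin{proof}
We have $|v_Q|\le1$ on $3Q$. Let $b_0:=1$ and $b_i:=\omega^i(\varphi,Q)/t_Q\le1$ for $1\le i\le m$. For $0\le i<m$ let $\Pi_i$ be a best $L^1(3Q)$ approximation of $v_Q$ of degree at most $i$, and let $\Pi_{-1}=0$. The polynomial $\Pi_i-\Pi_{i-1}$ has degree at most $i$ and is $O(b_i)$ on $3Q$. For $|\gamma|=k$ we have $|v_Q^\gamma-\Pi_{m-1}^\gamma|\lesssim|v_Q-\Pi_{m-1}|$ on $3Q$. Expand $\Pi_{m-1}^\gamma$ using $\Pi_{m-1}=\sum_i(\Pi_i-\Pi_{i-1})$, and discard the products of degree less than $m$. This gives
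\[
\beta_k(Q)\lesssim b_m+\sum_{\substack{0\le i_1,\dots,i_k\le m-1\\ i_1+\dots+i_k\ge m}}b_{i_1}\cdots b_{i_k}.
\]
By \eqref{eq:level} and Lemma \ref{lem:geom} (d), the term $b_m$ satisfies \eqref{eq:gain} with $\sigma=3/2$.

Consider one product $b=b_{i_1}\cdots b_{i_k}\le1$, and fix $r$ with $n/m<r<p$. Since $t_Q\le t_J$,
\[
b\,(t_Q/t_J)^k\le\prod_{i_l\ge1}\big(\omega^{i_l}(\varphi,Q)/t_J\big).
\]
The exponents $r_l=r(i_1+\dots+i_k)/i_l$ satisfy $\sum1/r_l=1/r$ and $r_l>n/i_l\ge p$, because $i_l\le m-1\le s$. H\"older's inequality and Lemma \ref{lem:marchaud} give
\[
\sum_{Q\subset J}b^p(t_Q/t_J)^{kr}\le\sum_{Q\subset J}\big(b\,(t_Q/t_J)^k\big)^r\lesssim1 .
\]
This is \eqref{eq:gain} with $\sigma=kr/p<k$. Take the larger of the two values of $\sigma$.
\end{proof}

Now let $f=\sum f_R\in C_0^\infty$ be decomposed as in Proposition \ref{prop:known} (ii), with sizes $c_R$. Let $c^*$ be the restriction of $\opH c$ to $\D_+$, with $\kappa$ large, so that $\|c^*\|_X\lesssim\|f\|_A$. For small $Q$ and $I=Q^*$ write
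\[
f^\flat:=\sum_{\ell(R)\ge\ell(I)}f_R,\qquad f^\sharp:=f-f^\flat .
\]
The definition of atoms gives, for $1\le k\le m$,
\begin{equation}\label{eq:lowhigh}
t_Q^k\sup_{3I}|\nabla^kf^\flat|\lesssim(\opL_kc^*)_I,\qquad\fint_{3I}|f^\sharp|\lesssim c_I^*\le(\opL_kc^*)_I .
\end{equation}
Integration by parts gives $t_Q|\xi_Q(g)|\lesssim\fint_{3I}|g|$ for $g\in C^1$. Applying this to $f^\sharp$, we get
\begin{equation}\label{eq:xi}
t_Q|\xi_Q(f)|\lesssim(\opL_1c^*)_{Q^*}.
\end{equation}
Note also that $\omega(\xi\cdot\varphi,Q)\le|\xi|\,\omega(\varphi,Q)\le|\xi|\,t_Q$ for $\xi\in\R^n$.

\begin{prop}\label{prop:linear}
Assume \cond{G}{1} and \cond{C}{1}. Then, for $f\in C_0^\infty$,
\[
\big\|\omega(f\circ\varphi-\xi_Q(f)\cdot\varphi,Q)\big\|_{X(\Sm_1)}+\big\|\omega(f\circ\varphi,Q)\big\|_{X(\D\setminus\Sm_1)}\lesssim\|f\|_A .
\]
\end{prop}

\begin{proof}
If $Q$ is not small, put $f^\sharp:=f$. Then, for every $Q\in\D$, the atoms in $f^\sharp$ satisfy $\ell(R)\le2t_Q$. If $\kappa R$ meets $\varphi(3Q)$, Lemma \ref{lem:geom} (a), (c) show that $\tau(R)$ lies in a fixed multiple of $Q$ and that $|\psi(\kappa R)|\sim|\tau(R)|$. Hence
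\begin{equation}\label{eq:high}
\fint_{3Q}|f^\sharp\circ\varphi|\lesssim(\opH\tau c)_Q,\qquad Q\in\D .
\end{equation}
By \eqref{eq:transfer}, $\|\opH\tau c\|_X\lesssim\|f\|_A$. This settles the cubes which are not small.

Let $Q$ be small and $I=Q^*$. Let $P$ be the Taylor polynomial of $f^\flat$ at $y_Q$ of degree $m-1$. By \eqref{eq:lowhigh}, $|f^\flat-P|\lesssim(\opL_mc^*)_I$ on $3I$. The moment conditions on $\eta$ give $\xi_Q(P)=\nabla P(y_Q)$. Therefore, up to an additive constant,
\[
f\circ\varphi-\xi_Q(f)\cdot\varphi=\sum_{2\le|\gamma|<m}\frac{t_Q^{|\gamma|}\partial^\gamma f^\flat(y_Q)}{\gamma!}\,v_Q^\gamma+(f-P)\circ\varphi-\xi_Q(f-P)\cdot\varphi .
\]
The last term has oscillation at most $t_Q|\xi_Q(f-P)|\lesssim\fint_{3I}|f-P|\lesssim(\opL_mc^*)_I$. Using \eqref{eq:lowhigh} and \eqref{eq:high} for the other terms, we find
\[
\omega(f\circ\varphi-\xi_Q(f)\cdot\varphi,Q)\lesssim\sum_{k=2}^{m-1}\beta_k(Q)(\opL_kc^*)_{Q^*}+(\opL_mc^*)_{Q^*}+(\opH\tau c)_Q .
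\]
The sum over $k$ is controlled by Lemmas \ref{lem:powers} and \ref{lem:embed}, since $m-1\le s$. The next term is controlled by \eqref{eq:star} and the boundedness of $\opL_m$, since $m>s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main1}]
We first show that, with quantitative bounds,
\begin{equation}\label{eq:core}
\eqref{E}\iff\cond{G}{1}\text{ and }\cond{T}{1}.
\end{equation}
The left side implies \cond{G}{1} by Lemmas \ref{lem:necQ} and \ref{lem:nectau} and Proposition \ref{prop:transfer}. Each side implies \cond{C}{1} by Lemma \ref{lem:necC}. Under \cond{G}{1} and \cond{C}{1}, Proposition \ref{prop:linear} shows that \eqref{E} and \cond{T}{1} are equivalent. This proves \eqref{eq:core}.

(ii) If $C_\varphi$ is bounded on $A^s_{p,q}$, then \eqref{E} holds. Testing on a bump which equals $1$ on a unit cube gives $U(\varphi)<\infty$, as in \cite{BS,IIT}. Conversely, assume the three conditions. By Lemma \ref{lem:geom} (a), (b), $|\psi(\kappa R)|\lesssim U(\varphi)\ell(R)^{n\alpha}$ for $R\in\D_+$. The atoms of one generation have bounded overlap, so
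\[
\Big\|\sum_{\ell(R)=2^{-j}}f_R\circ\varphi\Big\|_{L^p}^p\lesssim U(\varphi)2^{-jn\alpha}\|c\|_X^p .
\]
Summing over $j\ge0$ bounds $\|f\circ\varphi\|_{L^p}$, and \eqref{eq:core} bounds $|f\circ\varphi|_A$.

(i) Let $\lambda=2^{-N}$, $N\ge0$. We have $|f(\cdot/\lambda)|_A=|f|_A$, and $\|f(\cdot/\lambda)\|_A\to|f|_A$ as $N\to\infty$. Replacing $\varphi$ by $\lambda\varphi$ and $f$ by $f(\cdot/\lambda)$ leaves $f\circ\varphi$ and $\xi_Q(f)\cdot\varphi$ unchanged, and it multiplies $t_Q$ by $\lambda$. Hence $C_\varphi$ is bounded on $\dot A^s_{p,q}$ exactly when the maps $\lambda\varphi$ satisfy \eqref{E} uniformly. Likewise, each of \cond{G}{\infty}, \cond{T}{\infty} and \cond{C}{\infty} holds exactly when the maps $\lambda\varphi$ satisfy the corresponding condition with $\rho=1$ uniformly. So (i) follows from \eqref{eq:core}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main2}}\label{sub:3.2}

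By the scaling argument just given, it is enough to take $\rho=1$.

(i) If $s<1$, then $\opL_1$ is bounded on $X$. So \cond{T}{1} follows from \eqref{eq:xi} and \eqref{eq:star}.

(ii) The first assertion is contained in Lemma \ref{lem:necC}. In the two cases of the converse, $\|\cdot\|_X^p$ is subadditive. By \cond{C}{1} and Lemma \ref{lem:geom} (f),
\[
\|\omega(\varphi,Q)\|_{X(\{Q\in\Sm_1:\,Q^*\subset R\})}\lesssim\ell(R),\qquad R\in\D_+ .
\]
By \eqref{eq:xi},
\[
\omega(\xi_Q(f)\cdot\varphi,Q)\lesssim\omega(\varphi,Q)\sum_{R\supset Q^*}\frac{c_R^*}{\ell(R)} .
\]
If $p=q$, the $p$-th power of the left side of \cond{T}{1} is therefore $\lesssim\sum_R(c_R^*)^p=\|c^*\|_X^p$. If $A=F$ and $s>1$, we first apply Lemma \ref{lem:principal} to $c^*$ with $k=1$. The same argument then gives the bound $\sum_i\sum_{M\in\mathcal M_i}2^{ip}\ell(M)^{sp}\lesssim\|c^*\|_X^p$.

(iii) Let $\tilde s=n/\tilde p$ and $\tilde m=\lfloor\tilde s\rfloor+1\le m$. By (i) we may assume $\tilde s\ge1$. Choose $r$ with $\max\{p,n/\tilde m\}<r<\tilde p$, and let $\beta(Q)=\omega^{\tilde m}(\varphi,Q)/t_Q\le1$. Lemma \ref{lem:marchaud} gives
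\[
\sum_{Q\subset J}\beta(Q)^{\tilde p}(t_Q/t_J)^r\le\sum_{Q\subset J}\big(\omega^{\tilde m}(\varphi,Q)/t_J\big)^r\lesssim1 .
\]
This is \eqref{eq:gain} for the new space, with $\sigma=r/\tilde p<1$. Lemma \ref{lem:embed} with $k=1$ and \eqref{eq:xi} now give \cond{T}{1} for that space. \qed

\medskip
Corollary \ref{cor:line} follows from Theorems \ref{thm:main1} and \ref{thm:main2}. In (b) we use that an $A_\infty$ weight is doubling and that $|\varphi'|\in A_\infty$ if and only if $|\psi'|\in A_\infty$ \cite{CF}. In (d) we use that $t_J\sim|\varphi(J)|$ for quasisymmetric $\varphi$.

\subsection{Proof of Proposition \ref{prop:examples}}\label{sub:3.3}

Here $X=\ell^p$ and $m\ge2$, and constants may depend on the construction. Let $\mathbb B$ be the closed unit ball. Given $N\ge1$, choose disjoint closed balls $\overline B(a_i,2r)$, $1\le i\le N$, in the interior of $\mathbb B$, with $r\ge c_nN^{-1/n}$. Since $p<n$, we have $Nr^p>1$ for large $N$. For $0<\lambda\le r$ let $g_i(x)=a_i+\lambda x$. For a word $w=i_1\cdots i_j$ of length $|w|=j$, let $g_w=g_{i_1}\circ\dots\circ g_{i_j}$.

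\smallskip
\noindent{\bf Proof of (i) and (ii).}
Let $0<\mu\le r$, $\mu\ne\lambda$, and $g_i'(x)=a_i+\mu x$. Take a smooth diffeomorphism $\varphi_0$ which is the identity outside the balls $B(a_i,2r)$ and equals $g_i'\circ g_i^{-1}$ on $g_i(\mathbb B)$. Define the homeomorphism $\varphi$ by
\[
\varphi=\varphi_0\ \text{ outside }\bigcup_ig_i(\mathbb B),\qquad\varphi\circ g_i=g_i'\circ\varphi\ \text{ on }\mathbb B .
\]
It is the identity outside $\mathbb B$ and near $\partial\mathbb B$, so $U(\varphi)<\infty$. It is a smooth diffeomorphism off the attractor $K$ of the maps $g_i$. Its inverse has the same form, with $\lambda$ and $\mu$ exchanged.

Let $\delta(x)=\dist(x,K)$ and $b=\log\mu/\log\lambda$. Then
\begin{equation}\label{eq:cantor}
\begin{gathered}
|\varphi(x)-\varphi(x')|\sim|x-x'|\min\{1,|x-x'|+\delta(x)\}^{b-1},\\
|\nabla^m\varphi|\lesssim\delta^{b-m}\chi_{\mathbb B}.
\end{gathered}
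\end{equation}
Indeed, if $x$ and $x'$ do not lie in the same $g_i(\mathbb B)$, then $|x-x'|+\delta(x)\gtrsim1$, and the first relation follows by compactness. The general case reduces to this one by rescaling with the longest word $w$ such that $x,x'\in g_w(\mathbb B)$. The second relation follows by the same rescaling. The first relation shows that $\varphi$ is quasisymmetric, and so is $\psi$ by symmetry. We claim that
\begin{equation}\label{eq:threshold}
\text{$C_\varphi$ is bounded if and only if $N\mu^p<1$.}
\end{equation}

Suppose that $N\mu^p<1$. Call $Q$ regular if $\dist(3Q,K)\ge\ell(Q)$, and singular otherwise. If $J$ is regular, \eqref{eq:cantor} gives $\omega(\varphi,Q)\lesssim(\ell(Q)/\ell(J))^mt_J$ for $Q\subset J$. Since $mp>n$, the inequality \cond{C}{\infty} holds for $J$. If $J$ is singular, each maximal regular subcube is a child of a singular one, so
\[
\sum_{Q\subset J}\omega(\varphi,Q)^p\lesssim\sum_{Q\subset J\text{ singular}}t_Q^p .
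\]
For $\ell(J)\le1$ there are $O(N^j)$ singular $Q\subset J$ with $\ell(Q)\sim\lambda^j\ell(J)$, and they have $t_Q\sim\mu^jt_J$. Each generation of side greater than $1$ contains boundedly many singular cubes, with $t_Q\sim\ell(Q)$. So the last sum is $\lesssim t_J^p$, and \cond{C}{\infty} holds. The same is true for a slightly smaller $p$. Hence $C_\varphi$ is bounded by Theorems \ref{thm:main2} (iii) and \ref{thm:main1}.

Suppose that $N\mu^p\ge1$. The map $\varphi$ is not a polynomial on $\mathbb B$. So for each word of length $j$ there is a cube $Q$ with $3Q\supset g_w(\mathbb B)$, $\ell(Q)\sim\lambda^j$ and $\omega(\varphi,Q)\gtrsim\mu^j$. Each cube arises boundedly often, and $\sum_jN^j\mu^{jp}=\infty$. Thus \cond{C}{1} fails, and \eqref{eq:threshold} is proved.

For (i), take $N=1$ and $\mu>\lambda$, so that $b<1$. For (ii), take $N$ large, $\lambda=r$ and $\mu$ so small that $N\mu^p<1<N\lambda^p$.

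\smallskip
\noindent{\bf Proof of (iii).}
Take $N$ large and $\lambda=N^{-1/p}\le r$. Let $\theta\in C_0^\infty$ be supported in the interior of $\mathbb B$ and equal to $1$ on the balls $B(a_i,2r)$. Put
\[
u_j:=\lambda^j\sum_{|w|=j}\theta\circ g_w^{-1},\qquad\varphi(x):=x+\varepsilon\sum_{j\ge1}u_j(x-4^je_1)\,e_1 .
\]
For small $\varepsilon>0$ the map $\varphi$ is bi-Lipschitz, and it maps each ball $g_w(\mathbb B)+4^je_1$, $|w|=j$, onto itself.

A cube $J$ with $\ell(J)\ge\lambda^j$ has a triple meeting $O(\lambda^{-jp}\min\{1,\ell(J)\}^p)$ balls $g_w(\mathbb B)$ with $|w|=j$. By Proposition \ref{prop:known} (ii),
\[
\sum_{Q\subset J}\omega(u_j,Q)^p\lesssim\min\{1,\ell(J)\}^p .
\]
If $\ell(J)<\lambda^j$, the same bound follows from $|\nabla^mu_j|\lesssim\lambda^{j(1-m)}$. The triple of a cube $J$ meets $O(1+\log_+\ell(J))$ of the balls $\mathbb B+4^je_1$. Adding the atoms which meet $3J$, we conclude that \cond{C}{\infty} holds.

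On the other hand, let
\[
f_j(y):=\sum_{|w|<j}(y-g_w(0))_1\,\theta(g_w^{-1}(y)).
\]
Then $\|f_j\|_A^p\lesssim\sum_{k<j}N^k\lambda^{kp}=j$. On each ball $g_w(\mathbb B)$ with $|w|=j$, the function $f_j$ is affine with gradient $je_1$. Hence the translate $f=f_j(\cdot-4^je_1)$ satisfies $f\circ\varphi-f=\varepsilon j\,u_j(\cdot-4^je_1)$. Since $\theta$ is not a polynomial on $\mathbb B$, we have $|u_j(\cdot-4^je_1)|_A^p\gtrsim N^j\lambda^{jp}=1$. Thus $|f\circ\varphi|_A/\|f\|_A\gtrsim j^{1-1/p}$ for large $j$, and \eqref{E} fails. \qed

\section{The case of the Sobolev space $\dot H^{n/2}$}\label{sec:4}

In this section $p=q=2$, and we prove Theorem \ref{thm:main3}. By Theorem \ref{thm:main1} we may assume that $\varphi$ is quasisymmetric. We must show that \eqref{eq:test} is equivalent to \cond{T}{\infty}, which now reads
\begin{equation}\label{eq:T2}
\sum_{Q\in\D}\langle W_Q\xi_Q(f),\xi_Q(f)\rangle\lesssim\|f\|_{\dot H^{n/2}}^2,\qquad f\in C_0^\infty .
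\end{equation}
We define $Q^*$ as before for all $Q\in\D$. By scaling, $Q\mapsto Q^*$ still has bounded multiplicity. For a sequence $g=(g_Q)$ of vectors let $\|g\|_W^2:=\sum_Q\langle W_Qg_Q,g_Q\rangle$. We use the following result.

\begin{thm}[Theorem 1.1 in \cite{CT}]\label{thm:CT}
Let $\mathcal G$ be a dyadic grid in $\R^n$, and suppose that $W(S)$ is finite for all $S\in\mathcal G$. Let $Y_S$, $S\in\mathcal G$, be positive semidefinite matrices with
\[
\sum_{S\subset S_0}W(S)Y_SW(S)\le C_0W(S_0)\quad\text{for all }S_0\in\mathcal G .
\]
Then
\[
\sum_{S\in\mathcal G}\Big|Y_S^{1/2}\sum_{Q\in\mathcal B(S)}W_Qg_Q\Big|^2\le C_nC_0\|g\|_W^2 .
\]
\end{thm}

The theorem in \cite{CT} is stated for a matrix measure on an atomic filtered space. The form above is the case of the measure $\sum_QW_Q\delta_{(y_Q,t_Q)}$ on $\R^n\times(0,\infty)$, with atoms $S\times(k\ell(S),(k+1)\ell(S)]$, $k\ge0$.

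\begin{proof}[Proof of Theorem \ref{thm:main3}]
Assume \eqref{eq:T2}. Testing on bumps which are linear on $3S$, as in Lemma \ref{lem:necC}, gives the first inequality in \eqref{eq:test}. Moreover,
\[
\Big|\int V_{S,e}\cdot\nabla f\Big|=\Big|\sum_{Q\in\mathcal B(S)}\langle W_Qe,\xi_Q(f)\rangle\Big|\lesssim\langle W(S)e,e\rangle^{1/2}\|f\|_{\dot H^{n/2}} .
\]
This gives the second inequality, whose left side is a constant times the squared norm of $\operatorname{div}V_{S,e}$ in the dual of $\dot H^{n/2}$.

Conversely, assume \eqref{eq:test}. Let $\theta_R$, $R\in\D$, be sufficiently smooth Daubechies wavelets, normalized in $L^\infty$, with $\supp\theta_R\subset\kappa R$. We omit the index which distinguishes the $2^n-1$ wavelets of one cube. Recall that $\|\sum c_R\theta_R\|_{\dot H^{n/2}}\sim\|c\|_{\ell^2}$ \cite{Mey}. By duality, \eqref{eq:T2} follows once we prove
\begin{equation}\label{eq:dual}
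\sum_R|\Lambda_R(g)|^2\lesssim\|g\|_W^2,\qquad\Lambda_R(g):=\sum_Q\langle W_Qg_Q,\xi_Q(\theta_R)\rangle,
\end{equation}
for finitely supported $g$.

For each $R$ choose a cube $S_R\supset(\kappa+2)R$ with $\ell(S_R)\sim\ell(R)$ in one of the usual $3^n$ shifted dyadic grids. We may restrict the sum in \eqref{eq:dual} to those $R$ for which $S_R$ belongs to one fixed grid $\mathcal G$. Each cube equals $S_R$ for boundedly many $R$. Split $\Lambda_R=\Lambda_R'+\Lambda_R''$, where $\Lambda'_R$ contains the terms with $Q\in\mathcal B(S_R)$.

\smallskip
\noindent{\bf Step 1: the terms $\Lambda_R''$.}
If $Q\notin\mathcal B(S_R)$ and $\xi_Q(\theta_R)\ne0$, then $t_Q>\ell(R)$ and $R$ lies in a fixed multiple of $Q^*$. Integration by parts gives $|\xi_Q(\theta_R)|\lesssim t_Q^{-1}|R|/|Q^*|$. Since $\tr W_Q\lesssim t_Q^2$,
\[
\sum_R|c_R||\Lambda_R''(g)|\lesssim\sum_Q\langle W_Qg_Q,g_Q\rangle^{1/2}(\opH c)_{Q^*}\lesssim\|g\|_W\|c\|_{\ell^2}.
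\]
Hence $\sum_R|\Lambda_R''(g)|^2\lesssim\|g\|_W^2$, and this holds for all $g$ with $\|g\|_W<\infty$.

\smallskip
\noindent{\bf Step 2: martingale differences.}
For $S\in\mathcal G$ choose $e_S\in\R^n$ with $W(S)e_S=\sum_{Q\in\mathcal B(S)}W_Qg_Q$, taking $e_S=0$ if $g$ vanishes on $\mathcal B(S)$. Define a sequence $D_S$, supported in $\mathcal B(S)$, as follows. It equals $e_{S'}-e_S$ on $\mathcal B(S')$ for each child $S'$ of $S$, and it equals $g_Q-e_S$ at the remaining $Q\in\mathcal B(S)$. Then $\sum_QW_QD_S(Q)=0$. The $D_S$ are projections of $g$ onto mutually orthogonal subspaces for $\|\cdot\|_W$, so $\sum_S\|D_S\|_W^2\le\|g\|_W^2$. On $\mathcal B(S_R)$ we have the finite expansion
\[
g=e_{S_R}+\sum_{S\subset S_R}D_S .
\]
For $Q\in\mathcal B(S)$ we have $|\xi_Q(\theta_R)-\nabla\theta_R(z_S)|\lesssim\ell(S)/\ell(R)^2$. The cancellation of $D_S$ therefore gives, for $S\subset S_R$,
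\[
|\Lambda_R'(D_S)|\lesssim\frac{\ell(S)}{\ell(R)^2}\,(\tr W(S))^{1/2}\,\|D_S\|_W .
\]
Sum over the $j$-th generation descendants $S$ of $S_R$. By the Cauchy--Schwarz inequality and $\tr W(S_R)\lesssim\ell(R)^2$, the result is $\lesssim2^{-j}(\sum_S\|D_S\|_W^2)^{1/2}$. The $\ell^2$ norm of this in $R$ is $\lesssim2^{-j}\|g\|_W$, and we can sum over $j$.

\smallskip
\noindent{\bf Step 3: the paraproduct.}
It remains to bound $\sum_R\langle v_R,e_{S_R}\rangle^2$, where $v_R:=\sum_{Q\in\mathcal B(S_R)}W_Q\xi_Q(\theta_R)$. Fix $S_0\in\mathcal G$ and $e\in\R^n$. Let $g^0$ equal $e$ on $\mathcal B(S_0)$ and $0$ elsewhere. Then $\Lambda_R(g^0)=\int V_{S_0,e}\cdot\nabla\theta_R$. By duality, the second inequality in \eqref{eq:test} gives
\[
\sum_R|\Lambda_R(g^0)|^2\lesssim\langle W(S_0)e,e\rangle=\|g^0\|_W^2 .
\]
If $S_R\subset S_0$, then $\Lambda_R'(g^0)=\langle v_R,e\rangle$. Step 1 now yields
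\begin{equation}\label{eq:carleson}
\sum_{R:\,S_R\subset S_0}\langle v_R,e\rangle^2\lesssim\langle W(S_0)e,e\rangle .
\end{equation}
The vector $v_R$ lies in the range of $W(S_R)$, say $v_R=W(S_R)u_R$. Put $Y_S=\sum_{R:\,S_R=S}u_Ru_R^{\mathsf T}$. Then \eqref{eq:carleson} is the hypothesis of Theorem \ref{thm:CT}, and its conclusion is
\[
\sum_R\langle v_R,e_{S_R}\rangle^2=\sum_{S\in\mathcal G}\big|Y_S^{1/2}W(S)e_S\big|^2\lesssim\|g\|_W^2 .
\]
This proves \eqref{eq:dual}.
\end{proof}

\end{document}
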